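# Entanglement separates the Mott insulator, Bose glass and superfluid of the disordered Bose-Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the entanglement entropy behaves differently in each of the three phases of the disordered one-dimensional Bose-Hubbard model. In the Mott insulator it is bounded uniformly over cuts, samples and chain lengths. In the Bose glass all its moments stay bounded, yet every finite value is exceeded on a positive fraction of the cuts. In the superfluid, characterised by algebraic decay of correlations, its mean grows at least logarithmically with the length. No occupation cutoff or small parameter is used. The proofs rest on upper and lower bounds for the entropy in terms of the one-body density matrix, and on a construction of nested resonances in the interacting glass.

## Introduction

At zero temperature, repulsive bosons in a random chain form a Mott insulator, a Bose glass or a superfluid [1,2]. Following Deng et al. [3], Goldsborough and Römer [4] mapped these phases from entanglement data, using chains of 50 sites with at most five bosons per site. They observed that the variation of the entanglement along the chain is more informative than its mean. They found no simple finite-size scaling for it, however, and used the gap and the correlation exponent for the infinite chain. Later simulations of the disordered transition also rely on stiffness and correlations [5].

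Rigorous results cover only parts of the problem. Kim and Kuwahara proved an area law for interacting bosons with a spectral gap [6]. For disordered chains that reduce to free fermions, the entropy obeys an area law on average [7] and is not self-averaging [8]. The gapless area law of Brandão and Horodecki [9] needs finite local dimension and exponential decay of correlations between arbitrary regions. The logarithmic entropy of the superfluid is a prediction of conformal field theory [10]. We know of no proof of an area law in the soft-core Bose glass, or of an entropy criterion that separates it from the Mott insulator.

In this paper we prove both, together with a logarithmic lower bound in the superfluid. The Hamiltonian on an open chain $\Lambda$ is

$$H=-J\sum_x\big(b_x^\dagger b_{x+1}+\text{h.c.}\big)+\sum_x\Big[\frac U2 n_x(n_x-1)+v_xn_x\Big],\tag{1}$$

with $J,U>0$. The $v_x$ are independent and uniform on $(-\Delta/2,\Delta/2)$, and we call potentials in this range *admissible*. In the notation of [4], $J=t/2$ and $\Delta=\Delta\mu$.

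Several tools are borrowed. The dimer representation, the Simon-Lieb inequality and a related mixing estimate were obtained for the spin-½ XY model by Heeney, Lis, Ryan and Ueltschi [11]. We transfer them to soft-core bosons by the replication idea of Simon and Griffiths [12]. Bounding entanglement by conditioning on a buffer appears in [13,14]. Our rare configurations combine Mott's resonant pairs [15] with the concentric geometry of [16].

## Observables

The $N$-particle ground state $\psi_N$ is unique and positive in the occupation basis, and has energy $E_N$. Unless stated otherwise, a cut lies between sites $0$ and $1$, with $A$ on its left and $B$ on its right. We write

$$S=-\operatorname{Tr}\rho_A\ln\rho_A,\qquad \gamma_{xy}=\langle b_x^\dagger b_y\rangle\ge0,\qquad \Gamma=\gamma+1 .$$

Disorder averages and probabilities are denoted by $\mathbb E$ and $\mathbb P$.

We call $\psi_N$ a ground state *at* $\mu$ if $N$ minimises $E_N-\mu N$. For an interval, or *box*, $I$ taken in isolation, the *charge gap* $g_I$ is the distance from $\mu$ to the addition energies $E_N-E_{N-1}$. Let $\tilde H$ be $H-\mu N$ minus its lowest eigenvalue. When $g_I>0$, the susceptibility

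$$\chi^I_{xy}=\langle b_x\tilde H^{-1}b_y^\dagger\rangle+\langle b_y^\dagger\tilde H^{-1}b_x\rangle$$

is a positive semidefinite symmetric matrix with non-negative entries. We set $X_{[a,b]}=J\chi^{[a,b]}_{ab}$, which measures transmission from end to end.

The phases at a given $\mu$ are defined without reference to entanglement.

* **Mott insulator.** The gap $g_I$ has a positive lower bound, uniform over all long enough boxes and all admissible potentials.
* **Bose glass.** The chain is localised and compressible. *Localised* means that $p_\ell=\mathbb P\big(X_{[1,\ell]}>e^{-\ell^{2/3}}\big)$ has $\liminf_\ell p_\ell=0$, which is weaker than exponential decay. *Compressible* means that, for some $\Delta'<\Delta$, the spread of the ground-state particle number over potentials with $|v_x|\le\Delta'/2$ is unbounded as the length grows.
* **Superfluid.** For some $0<\eta<1$, uniformly in the length $L$ and for $x,y$ in the middle half of the chain,
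$$\mathbb E\gamma_{xy}\ge c(1+|x-y|)^{-\eta},\qquad \mathbb E\gamma_{xy}^2\le C(1+|x-y|)^{-2\eta}.\tag{2}$$

Compressibility holds whenever the density of the clean chain is not constant on $(\mu-\Delta/2,\mu+\Delta/2)$, which is the usual rare-region criterion [1,17]. Condition (2) is the Luttinger-liquid law used in [4], where $\eta=1/2K$, supplemented by a matching second moment.

## Results

**Theorem 1.** *Consider $\psi_N$ for any $N$ and any potential.*

*(a) Let $\varepsilon_r=\sum_{x\le0,\,y>r}\gamma_{xy}$. With $C$ depending only on an upper bound for $\max_x\langle n_x\rangle$,*
$$S\le C+C\sum_{r\ge1}\ln(r+1)\min(1,\varepsilon_r).\tag{3}$$

*(b) Let $w_{xy}\ge0$ for $x\in A$, $y\in B$, and let $\Gamma_A,\Gamma_B$ be the diagonal blocks of $\Gamma$. If $\Gamma_Aw\Gamma_Bw^T$ has spectral radius below one, then*
$$S\ge2\sum_{x,y}w_{xy}\gamma_{xy}+\ln\det\big(1-\Gamma_Aw\Gamma_Bw^T\big).\tag{4}$$

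**Theorem 2.** *Consider the ground state at $\mu$ of the chain $[1,L]$.*

*(i) In the Mott insulator, $S\le C$ for all $L$, all cuts and all samples.*

*(ii) In the Bose glass, $\mathbb E S^p\le C_p$ for all $L$, all cuts and all $p\geq1$. Nevertheless, for every $s$, the fraction of cuts with $S>s$ almost surely has a positive lower limit as $L\to\infty$.*

*(iii) In the superfluid, $\mathbb ES\ge c\ln L-C$ for every cut in the middle quarter. This also holds at fixed $N$, if (2) does.*

The maximum of $S$ over cuts and its mean therefore identify the phase. Both are bounded in the Mott insulator, only the maximum diverges in the glass, and both diverge in the superfluid.

Below, $C$ and $c$ are positive constants that may change from line to line. All potentials and chemical potentials stay in a bounded range.

### Correlation inequalities

In a ground state at $\mu$ we have $\langle b_x^\dagger[\tilde H,b_x]\rangle\ge0$. At a site where $\langle n_x\rangle$ is largest, this gives $U(\langle n_x\rangle-1)\le2J+\mu-v_x$, unless the chain is empty. Hence $\langle n_x\rangle\le\bar n$ for a constant $\bar n$, and $\chi^I_{xy}\le C/g_I$.

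For a box $I\subset\Lambda$, let $\partial I$ be the set of bonds $(u,u')$ with $u\in I$ and $u'\in\Lambda\setminus I$. Put $e_I(x)=J\sum_{\partial I}\chi^I_{xu}$.

**Lemma 1.**

*(a) $E_N$ is convex in $N$.*

*(b) In $\psi_N$, $\;0\le\langle b_{y_1}\cdots b_{y_k}b^\dagger_{x_1}\cdots b^\dagger_{x_k}\rangle\le\operatorname{per}(\Gamma_{y_ix_j})$.*

*(c) Partition $\Lambda$ into $A,Y,B'$ and measure the occupations in $Y$. Each resulting state of $AB'$, with one-body density matrix $\gamma'$, satisfies $1-\operatorname{Tr}\rho_A^2\le2\sum_{x\in A,\,y\in B'}(\gamma'_{xy})^2$.*

*(d) If $g_I,g_\Lambda>0$ and $x\in I$, then $\chi^\Lambda_{xy}\le\chi^I_{xy}+J\sum_{\partial I}\chi^I_{xu}\chi^\Lambda_{u'y}$. The first term is absent for $y\notin I$.*

*(e) Let $g_I>0$ and take any ground state of $\Lambda$ at $\mu$. Then $\gamma_{xy}\le Ce_I(x)$ for $x\in I$, $y\notin I$. For $Z\subset I$, the joint law of the occupations $(n_Z,n_{\Lambda\setminus I})$ is within total variation distance $C\sum_{x\in Z}e_I(x)$ of a product law. Its factors are the law of $n_Z$ in the isolated box and the law of $n_{\Lambda\setminus I}$ in $\Lambda$.*

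Part (b) is an analogue of Newman's Gaussian inequality [18]. Parts (d) and (e) adapt [11].

*Proof.* **Hard-core approximation.** Replace each site $x$ by $M$ hard-core sites with on-site energy $v_x+U(M-1)/2$. Use hopping amplitude $U/2$ between distinct copies of one site, and $J/M$ between copies of neighbouring sites.

The ground state in each sector is symmetric in the copies, by the Perron-Frobenius theorem. On symmetric states the hopping within a site equals $-\frac U2n_x(M-n_x)$, so the on-site terms add up to those of (1). Moreover $M^{-1/2}\sum_a\sigma^-_{xa}\to b_x$ in each sector. It therefore suffices to treat hard-core bosons with non-negative hopping amplitudes $J_{ij}$, sum over the copy labels and let $M\to\infty$. For (d) and (e), convexity ensures that the approximations select the correct $N$ when the gaps are positive.

**Dimers.** Write $e^{-\beta H}$ as a Trotter product of diagonal factors and factors $1+\epsilon J_{ij}\sigma_i^+\sigma_j^-$. Its matrix elements count weighted families of vertex-disjoint directed paths in a layered graph.

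Split every vertex $z$ into $z_{\rm in}$ and $z_{\rm out}$, joined by an edge of weight one that is used when $z$ is empty. An arrow $z\to z'$ becomes the edge $z_{\rm out}z'_{\rm in}$. Path families are then perfect matchings of a bipartite graph. Deleting $z_{\rm in}$ inserts $\sigma^+$, and deleting $z_{\rm out}$ inserts $\sigma^-$. Within one layer these operators are anti-normally ordered.

The symmetric difference of two matchings consists of disjoint alternating paths and cycles. Exchanging the matchings along any of these preserves the product of their weights. In each case below we let $\epsilon\to0$ and then $\beta\to\infty$.

(a) Let $Z_N$ be the total weight with arbitrary initial and final $N$-particle configurations. Fix the superposition of two matchings, and suppose that $k$ alternating paths join the initial to the final time. Each of these contributes $\pm1$ to the difference of the particle numbers, and the other components contribute nothing. At least as many sign choices sum to $0$ as to $2$. Hence $Z_{N+1}Z_{N-1}\le Z_N^2$, which gives (a).

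(b) Fix one configuration at times $\pm\beta$. Superpose a matching that has the $2k$ deletions at time $0$ with one that has none. The path starting at a chosen deleted in-vertex ends at a deleted out-vertex, by bipartiteness. Exchanging along it moves these two deletions to the second matching, injectively. This bounds the correlation by the row expansion of the permanent, and induction on $k$ finishes the proof.

(c) Start both matchings from one configuration at time $-\beta$. End them at time $0$ in occupied sets $P,T$ that agree on $Y$. The alternating paths pair $P\setminus T$ with $T\setminus P$. If none joins $A$ to $B'$, exchange all those ending in $A$. Otherwise exchange one that joins some $i\in A$ to some $j\in B'$. For the normalised conditional amplitude $\phi$ this gives

$$\phi(P)\phi(T)\le\phi(T_AP_{B'})\,\phi(P_AT_{B'})+\sum_{i,j}\phi(P^{ij})\phi(T^{ij}).$$

Here the superscript interchanges the occupations of $i$ and $j$. The sum runs over pairs with one site in $P\setminus T$ and the other in $T\setminus P$. Multiplying by $\phi(P)\phi(T)$ and summing over $P,T$ gives (c).

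(d) Include $-\mu N$ and make time periodic. Superpose a matching on $\Lambda$ with $x_{\rm in}$ and $y_{\rm out}$ deleted and a perfect matching on $I$, extended as empty outside $I$. Follow the alternating path from $x_{\rm in}$. If it reaches $y_{\rm out}$ inside $I$, exchange it. Otherwise it first leaves $I$ along an edge $u_{\rm out}u'_{\rm in}$ of the first matching. Remove that edge and exchange the preceding segment.

The exchanged piece is a full component of the new pair, so these maps are injective. For the imaginary-time Green functions we obtain

$$G^\Lambda(y,\tau;x,0)\le G^I(y,\tau;x,0)+J\sum_{\partial I}\int G^\Lambda(y,\tau;u',\tau')\,G^I(u,\tau';x,0)\,d\tau'.\tag{5}$$

Integration over $\tau$ gives (d).

(e) Suppose first that $g_\Lambda>0$. The bound on $\gamma$ follows from (5) at $\tau=0$, since $G^\Lambda\le\bar n+1$.

Next superpose perfect matchings on $\Lambda$ and on $I$. Consider the cycles that contain an edge $z_{\rm in}z_{\rm out}$ with $z$ in $Z$ at time $0$. If they all stay in $I$, exchanging them swaps $n_Z$ between the two systems and leaves $n_{\Lambda\setminus I}$ unchanged. The total variation distance is thus at most the probability that one of these cycles leaves $I$.

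For such a cycle, remove $z_{\rm in}z_{\rm out}$. Follow the cycle in the direction in which edges of the first matching run from out-vertices to in-vertices. Remove the first edge that leaves $I$, and exchange the segment before it. This injection bounds the probability by

$$J\sum_{x\in Z}\sum_{\partial I}\int G^\Lambda(x,0;u',\tau)\,G^I(u,\tau;x,0)\,d\tau\le C\sum_{x\in Z}e_I(x).$$

Finally, suppose that $g_\Lambda=0$. The function $E_{N+1}+E_{N-1}-2E_N$ is analytic in $v$ and tends to $U$ as one $v_x\to-\infty$, so it is positive on a dense set. Each ground state at $\mu$ is therefore a limit of states with $g_\Lambda>0$, and (e) follows by continuity. ∎

We record three consequences.

First, (b) gives $\langle e^{cn_x}\rangle\le2$. By (e), the difference between $\langle n_x\rangle$ in $\Lambda$ and in $I$ is then at most $Ce_I(x)^{1/2}$. The same bound holds for $|\operatorname{Cov}(n_x,n_y)|$ when $y\notin I$.

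Second, suppose that $I'\subset I$ share an endpoint $u$, and let $x\in I\setminus I'$. Then (d) gives

$$\chi^I_{xu}\le Cg_I^{-1}X_{I'}.\tag{6}$$

Third, take $r=|x-y|-1\geq 1$ and $I=\Lambda\cap[x-r,x+r]$. Then (e) and (6) give

$$\gamma_{xy}\le Cg_I^{-1}\big(X_{[x-r,x)}+X_{(x,x+r]}\big),\tag{7}$$

where a term is omitted if its box reaches an end of $\Lambda$.

### Entanglement from the one-body density matrix

*Proof of Theorem 1(a).* Measure the occupations in $Y=[1,r]$. The largest Schmidt weight of the remaining state is at least its purity. By Lemma 1(c) and $\min(1,t^2)\le t$, this weight is at least $1-\sqrt2\sum\gamma'_{xy}$. The average of $\gamma'_{xy}$ over the outcomes is $\gamma_{xy}$.

Keep only the leading Schmidt term for each outcome, and discard outcomes with more than $r^2$ particles in $Y$. The discarded outcomes have probability at most $2e^{-cr}$, because $\langle e^{cN_Y/r}\rangle\le2$ by convexity. The resulting vector has Schmidt rank at most $D_r=(r^2+1)^r$ across the cut. Hence the ordered Schmidt weights $\lambda_i$ of $\psi_N$ obey

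$$\sum_{i>D_r}\lambda_i\le\min\big(1,\sqrt2\,\varepsilon_r+2e^{-cr}\big).$$

Comparison with the distribution $6/(\pi i)^2$ gives $S\le C+2\sum_i\lambda_i\ln i$. Since $\ln(D_{r+1}/D_r)\le C\ln(r+1)$, summation by parts gives (3). ∎

*Proof of Theorem 1(b).* Measure every site in the coherent-state basis, with outcomes $z_A,z_B$. Holevo's bound [19] implies that the mutual information of local measurements on a pure state is at most $S$. Put $F=2\operatorname{Re}\sum w_{xy}\bar z_xz_y$. The variational formula for relative entropy gives

$$S\ge\langle F\rangle-\ln\langle e^F\rangle_\otimes ,$$

where $\otimes$ denotes the product of the two marginal laws.

Moments of $z$ are anti-normally ordered correlations, so $\langle F\rangle=2\sum w_{xy}\gamma_{xy}$. Each marginal is invariant under a common phase rotation, so $\langle e^F\rangle_\otimes=\langle\cosh F\rangle_\otimes$. The series for $\cosh F$ is a non-negative combination of products of moments of $z_A$ and of $z_B$. By Lemma 1(b), each moment lies between zero and its value for complex Gaussians with covariance $\Gamma_A$ or $\Gamma_B$. The Gaussian integral equals $\det(1-\Gamma_Aw\Gamma_Bw^T)^{-1}$, which proves (4). ∎

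### Superfluid

We obtain a fixed contribution to (4) from each length scale. For $1\le k\le k_*=\lfloor\log_2(L/16)\rfloor$, let $\beta_k$ be $2^{-k(1-\eta/2)}$ times the indicator vector of $(2^k,2^{k+1}]$. Let $\alpha_k$ be its mirror image in $A$. Define

$$P^A_{kl}=\alpha_k\cdot\Gamma\alpha_l,\qquad P^B_{kl}=\beta_k\cdot\Gamma\beta_l,\qquad s_k=\alpha_k\cdot\gamma\beta_k,\qquad t_k=\sum_l\big(P^A_{kl}+P^B_{kl}\big).$$

Summing (2) over the blocks gives $\mathbb Es_k\ge c_1>0$. Minkowski's inequality and $\eta<1$ give

$$\big(\mathbb E(P^{A,B}_{kl})^2\big)^{1/2}\le C2^{-\eta|k-l|/2},$$

so $\mathbb Et_k^2\le C$. Also $s_k\le t_k$ by the Cauchy-Schwarz inequality. For a large constant $T$ we therefore have $\mathbb E[s_k1_{t_k\le T}]\ge c_1/2$.

In each sample, take $w=\epsilon\sum_{k:\,t_k\le T}\alpha_k\beta_k^T$. On the retained indices, $P^A$ and $P^B$ have row sums, and hence norms, at most $T$. Thus $\Gamma_Aw\Gamma_Bw^T$ has at most $k_*$ non-zero eigenvalues, all in $[0,\epsilon^2T^2]$. If $\epsilon^2T^2\le1/2$, then (4) yields

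$$\mathbb ES\ge k_*\big(\epsilon c_1-2\epsilon^2T^2\big).$$

Choosing $\epsilon$ small proves Theorem 2(iii).

### Mott insulator

The area law here is close to that of [6]. We give a short proof that uses only the charge gap.

Let $u$ be a real unit vector and $b=\sum u_xb_x$. Since $\tilde H\ge g_I$ in the sectors $N\pm1$,

$$u\cdot\chi^Iu\le g_I^{-2}\langle[b,[\tilde H,b^\dagger]]\rangle\le Cg_I^{-2}.$$

The last step holds because the double commutator is a bounded one-body term plus $2U\sum u_x^2n_x$.

For all long boxes $I=[a,a']$ it follows that $\sum_z(\chi^I_{az})^2\le C$. Some site $z$ within a fixed distance of $a$ therefore has $J\chi^I_{az}\le1/2$. Lemma 1(d) then gives $X_{[a,a']}\le\frac12X_{(z,a']}$. By iteration, $X_I$ decays exponentially in the length, uniformly in the potential. So does $\gamma$, by (7), and (3) proves Theorem 2(i).

### Bose glass: typical cuts

We first need a Wegner estimate [20]. If $g_I<\epsilon\le1$, the particle number increases between $\mu-\epsilon$ and $\mu+\epsilon$. This change of $\mu$ is equivalent to shifting all the $v_x$ by $2\epsilon$, which changes their law by at most $2\epsilon|I|/\Delta$ in total variation. Since $N\le\bar n|I|$,

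$$\mathbb P(g_I<\epsilon)\le C|I|^2\epsilon.\tag{8}$$

In particular, the ground state at $\mu$ is almost surely unique. The next lemma is a simple multiscale argument in the manner of [21].

**Lemma 2.** *There is an $\ell_0$ with the following property. If $p_\ell\le1/24$ for one $\ell\ge\ell_0$, then the chain is localised, and for all $L$*

$$\mathbb P\big(X_{[1,L]}>e^{-cL^{2/3}}\big)\le Ce^{-c\sqrt L}.\tag{9}$$

*Proof.* Two applications of Lemma 1(d) give

$$X_{[a,b]}\le X_{[a,z)}\cdot J\chi^{[a,b]}_{zz}\cdot X_{(z,b]}.$$

Bisect a box of length $L=4\ell+3$ twice. This bounds its $X$ by four independent copies of $X_{[1,\ell]}$ and three factors $J\chi_{zz}$. By (8), all seven factors are at most $e^{\sqrt L}$, except with probability $e^{-\sqrt L/2}$. If three of the four copies are also at most $e^{-\ell^{2/3}}$, then for large $\ell$

$$X_{[1,L]}\le e^{4\sqrt L-3\ell^{2/3}}\le e^{-L^{2/3}}.$$

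Hence $p_{4\ell+3}\le6p_\ell^2+e^{-\sqrt L/2}$. Along the scales $\ell_{k+1}=4\ell_k+3$ that start from the given $\ell$, induction gives $12p_{\ell_k}\le2^{-2^k}$. This proves (9) at those scales. Other lengths follow from (6) and (8), with $I'$ of the largest scale below $L$. ∎

In a localised chain, (7), (8), (9) and $\gamma_{xy}\le\bar n$ give $\mathbb E\gamma_{xy}\le Ce^{-c\sqrt{|x-y|}}$. By (3) and Minkowski's inequality,

$$(\mathbb ES^p)^{1/p}\le C+C\sum_r\ln(r+1)\,(\mathbb E\varepsilon_r)^{1/p}\le C_p'.$$

This proves the first half of Theorem 2(ii). This step uses only the decay of $\mathbb E\gamma$ and the bound on the density.

### Bose glass: rare cuts

We now construct finite patterns of the potential that force large entanglement, whatever the potential is elsewhere. The ingredients are a gapped background and a resonator. Shifts of $\mu$ are counted as shifts of the potential.

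**Lemma 3.** *If the chain is localised, there are an admissible periodic potential $\bar v$ and $\delta>0$ with the following property. Every box whose potential is within $\delta$ of $\bar v$ has $g_I\ge\delta$ and $\chi^I_{xy}\le Ce^{-c|x-y|}$.*

*Proof.* Draw $2\ell+1$ values independently and repeat them periodically. For every $x$ and every box with $x\in I\subset[x-\ell,x+\ell]$, require that $g_I>0$. Require also that $J\chi^I_{x,x\pm\ell}<1/4$ whenever the site $x\pm\ell$ belongs to $I$. Up to translation these are $O(\ell^3)$ conditions. By (6), (8) and (9), they hold together with positive probability when $\ell$ is large.

Fix such a potential $\bar v$. The conditions persist under perturbations of size $3\delta$ for some $\delta>0$. For any chain with $g_\Lambda>0$, Lemma 1(d) then gives

$$\chi^\Lambda_{xy}\le C1_{|x-y|\le\ell}+\tfrac12\max_{|z-x|\le\ell+1}\chi^\Lambda_{zy}.$$

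Iteration gives the exponential bound. Now $\chi^\Lambda_{xx}$ diverges as $\mu$ approaches an addition energy, by positivity of the ground states. No addition energy can therefore lie within $\delta$ of $\mu$. ∎

Any potential within $\delta$ of $\bar v$ will be called *background*. For a background box $I\subset\Lambda$,

$$e_I(x)\le Ce^{-c\operatorname{dist}(x,\Lambda\setminus I)}.\tag{10}$$

The isolated ground state of such a box is unchanged by small uniform shifts.

Suppose that a box has potential $\bar v$ outside $r$ consecutive sites. By (10), the mean particle number outside those sites is fixed up to a constant, whatever their potential and for all chemical potentials within $\delta$ of $\mu$. The box therefore has at most $C(r+1)$ addition energies within $\delta/2$ of $\mu$.

**The resonator.** By compressibility, there are an interval $R$ and two potentials $v,v'$ on it, bounded by $\Delta'/2$, whose isolated particle numbers $N_R(v)>N_R(v')$ differ by as much as we wish. Put $\kappa=(\Delta-\Delta')/4$. Embed $v-\kappa$ or $v'+\kappa$ in the potential $\bar v$, in any box containing $R$.

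Cutting the two bonds at the ends of $R$ changes ground-state energies by at most $4J\bar n$. The ground-state energy is concave in a uniform shift on $R$, with slope $\langle N_R\rangle$. Consequently $\langle N_R\rangle\ge N_R(v)-C/\kappa$ in the first case, and $\langle N_R\rangle\le N_R(v')+C/\kappa$ in the second.

For a suitable $R$, which we now fix, the two total particle numbers therefore differ in every such box. Some interpolating potential on $R$ then gives the box an addition energy exactly at $\mu$. There are at most $m$ addition energies within $\delta/2$ of $\mu$, where $m$ does not depend on the box.

**Proposition 4.** *In the Bose glass there is a constant $c_*>0$ with the following property. Let $\epsilon>0$, and let an admissible potential be given on an interval $R^0$ containing the cut. Then there are a chain $\Lambda=[-D,D]\supset R^0$, an admissible potential on it, and sites $x<0<y$ outside $R^0$, such that*

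$$g_\Lambda>0,\qquad|\operatorname{Cov}(n_x,n_y)|>c_*,\qquad J\sum_{u=\pm D}\big(\chi^\Lambda_{xu}+\chi^\Lambda_{yu}\big)<\epsilon.\tag{11}$$

*On $R^0$ the potential can be taken arbitrarily close to the given one.*

*Proof.* **Step 1: two resonators.** Let $d$ be a large multiple of the period, and let $D>5d$. Put the given potential on $R^0$, resonators on $R^\pm=R\pm3d$, and $\bar v$ elsewhere. We call $R^0$ and $R^\pm$ the *defects*. Define the boxes $I^0=[-d,d]$ and $I^\pm=I^0\pm3d$. Tune the two identical resonators so that $I^\pm$ have an addition energy at $\mu$.

The number of addition energies of $I^0$ near $\mu$ is bounded independently of $d$. An arbitrarily small uniform shift on $I^0$ therefore gives it a gap of at least $\sigma_0$, with $\sigma_0>0$ independent of $d$. We take this shift and $\sigma_0$ so small that all shifts below respect admissibility, Lemma 3 and the tolerance on $R^0$.

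For one of the values $\sigma=\sigma_020^{-j}$ with $1\le j\le m+1$, the boxes $I^\pm$ have no addition energy whose distance from $\mu$ lies in $(\sigma,20\sigma]$. Let $k\in[1,m]$ be the number of addition energies within distance $\sigma$.

Add a potential $s$, with $|s|\le4\sigma$, to all sites left of $-d$. Let $Q$ be the particle number on those sites. We consider chemical potentials with $|\mu'-\mu|\le6\sigma$. Below, $o(1)$ refers to $d\to\infty$, uniformly in $D$.

Suppose that all three boxes have gap at least $\sigma$ at $\mu'$. For a site within $d/2$ of the centre of a box, compare the density with its value in that box, using Lemma 1(e) and (6). For any other site, compare it with its value in the maximal background interval containing it, using (10). The errors sum to $o(1)$, and the same comparison applies inside each box.

It follows that the ground state of $\Lambda$ at such a $\mu'$ is unique. Between two such values of $\mu'$, its particle number changes by the sum of the changes in the three boxes. Also, $\langle Q\rangle$ changes by the change in $I^-$, up to $o(1)$.

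The particle number is thus some $N_0$ at $\mu-6\sigma$, and $N_0+2k$ at $\mu+6\sigma$. By continuity, $N_0$ does not depend on $s$. By convexity, every sector between these two is a ground state at some $\mu'$ in our range. For these sectors define

$$\theta_N(s)=\langle Q\rangle_N-\langle Q\rangle_{N_0}.$$

Only the left resonator is filled at $(s,\mu')=(-4\sigma,\mu-2\sigma)$, and only the right one at $(4\sigma,\mu+2\sigma)$. Hence

$$\theta_{N_0+k}(-4\sigma)=k+o(1),\qquad\theta_{N_0+k}(4\sigma)=o(1),\qquad\theta_{N_0+2k}(s)=k+o(1).\tag{12}$$

**Step 2: the transfer of charge does not sharpen as $D\to\infty$.** We claim that, at fixed $d$, the functions $\theta_N$ are equicontinuous in $s$ as $D\to\infty$.

Let $\psi$ and $\phi$ be the ground states in sector $N$ at $s$ and $s'$, and let $W=[-a,a]$ with $a>5d$. Apply (10) to the two background intervals beyond $\pm5d$. The laws of the occupations outside $W$ in the two states then differ by $O(e^{-ca})$, and so do the mean particle numbers left of $W$. The implied constants may depend on $d$. In particular $|\langle Q\rangle_\phi-\langle Q\rangle_\psi|\le C(d)$, and the variational principle gives

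$$\langle\phi,(H(s)-E_N(s))\phi\rangle\le C(d)|s-s'|.\tag{13}$$

Write configurations as $(\alpha,\omega)$, inside and outside $W$. Call $\omega$ *good* if it leaves at most $\Theta$ particles in $W$ and satisfies $\max_\alpha\psi(\alpha,\omega)\le\Theta\min_\alpha\psi(\alpha,\omega)$. We show that for each $\nu>0$ there is a $\Theta(a,\nu)$ for which $\omega$ is good with probability at least $1-\nu$ in $\psi$.

Let $H_0$ be $H(s)$ without the two bonds leaving $W$, and put $\Psi=e^{-\tau(H_0-E_N)}\psi$. Removing hopping terms decreases the matrix elements of the exponential, so $0\le\Psi\le\psi$ entrywise. Jensen's inequality gives $\langle\psi,\Psi\rangle\ge1-4J\bar n\tau$. Therefore $\|\Psi(\cdot,\omega)\|\ge\frac12\|\psi(\cdot,\omega)\|$, except with probability $8J\bar n\tau$.

The operator $e^{-\tau H_0}$ factorises between the inside and the outside. For a bounded particle number in $W$, all entries of the inside factor in that sector are comparable, with a constant independent of $D$. Hence the values $\Psi(\alpha,\omega)$ are comparable as $\alpha$ varies. For non-exceptional $\omega$, the two inequalities for $\Psi$ then make the values $\psi(\alpha,\omega)$ comparable too. Choosing $\tau$ small, and bounding the number in $W$ by Markov's inequality, yields $\Theta$.

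The left side of (13) equals

$$\sum_{\{n,n'\}}|H_{nn'}|\,\psi(n)\psi(n')\left[\frac{\phi(n)}{\psi(n)}-\frac{\phi(n')}{\psi(n')}\right]^2 .$$

Keep only the hops inside $W$ at good $\omega$. For each such $\omega$ these hops form a connected graph of bounded size with comparable weights. Its Poincaré inequality provides numbers $F(\omega)\ge0$ such that

$$\sum_{\omega\ \rm good}\|\phi(\cdot,\omega)-F(\omega)\psi(\cdot,\omega)\|^2\le C(a,\nu,d)\,|s-s'|.$$

The squared norms of $\phi(\cdot,\omega)$ and $\psi(\cdot,\omega)$ are the two outside laws, which nearly agree. Thus

$$\|\phi-\psi\|^2\le C\nu+O(e^{-ca})+C(a,\nu,d)\,|s-s'|.$$

Finally, $|\langle Q\rangle_\phi-\langle Q\rangle_\psi|\le Ca\|\phi-\psi\|+O(e^{-ca})$. Choosing $a$, then $\nu$, then $|s-s'|$ proves the claim.

**Step 3: a gapped sector with fractional charge.** By (12) there is an $s$ with $\theta_{N_0+k}(s)=1/(4m)$. By Step 2, its distance from $\pm4\sigma$ is bounded below as $D\to\infty$.

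Call a sector $N\in[N_0,N_0+2k]$ *marked* if it is one of the two end sectors, or if

$$|\theta_{N+1}+\theta_{N-1}-2\theta_N|\ge1/(8m^3).$$

Let $N_-\le N_0+k\le N_+$ be the nearest marked sectors. They are at most $2m$ apart, so $\theta_{N_0+k}$ is within $1/(16m)$ of the linear interpolation of $\theta_{N_\pm}$.

Suppose that both $\theta_{N_\pm}$ were within $1/(16m)$ of integers. Then $1/(4m)$ would be within $1/(8m)$ of a fraction with denominator at most $2m$, which is impossible. So some marked sector $N$ has

$$\operatorname{dist}(\theta_N,\mathbb Z)>1/(16m).\tag{14}$$

By (12), it is not an end sector.

The function $E_{N+1}+E_{N-1}-2E_N$ is non-negative for all $s$, and its derivative in $s$ is $\theta_{N+1}+\theta_{N-1}-2\theta_N$. By Step 2, this derivative keeps its sign, and at least half its size, on an interval about our $s$ whose length is independent of $D$. The function is therefore at least some $c(d)>0$ at our $s$.

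Choose $\mu'$ midway between the two addition energies adjacent to $N$. Then $g_\Lambda\ge c(d)/2$ at $\mu'$. By (6), the last condition in (11) holds for all $x,y\in[-4d,4d]$ once $D$ is large.

**Step 4: fractional charge forces correlation.** Fix $h\ge|R|$, to be chosen independently of $R^0$. Let $f=1$ within distance $h$ of $R^-$, and let it decrease linearly to zero at distance $2h$. Put $q=\sum f_xn_x$.

The operator $Q-q$ involves only background sites at distance at least $h$ from the defects. Hence (10) gives

$$\langle q\rangle_N-\langle q\rangle_{N_0}=\theta_N+O(e^{-ch}).$$

The operator $e^{2\pi iq}$ depends only on the occupations of the two slopes of $f$. By Lemma 1(e) and (10), its expectations in the two sectors agree up to $O(e^{-ch})$. In either sector,

$$\big|\langle e^{2\pi iq}\rangle-e^{2\pi i\langle q\rangle}\big|\le2\pi^2\operatorname{Var}q .$$

Together with (14), these facts give, for large $h$,

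$$\operatorname{Var}_Nq+\operatorname{Var}_{N_0}q\ge1/(100m).\tag{15}$$

Since the total particle number is fixed,

$$\operatorname{Var}q=-\tfrac12\sum_{x,y}(f_x-f_y)^2\operatorname{Cov}(n_x,n_y).$$

Let $r_x$ be the distance from $x$ to the defects. Applying (10) to a box around the site with the larger $r$ gives

$$|\operatorname{Cov}(n_x,n_y)|\le C\exp\big[-c\min\big(|x-y|,\max(r_x,r_y)\big)\big].$$

By symmetry we may take $x$ in the support of $f$. There are four cases for $y$.

* If $y$ is within $d$ of $R^-$ and $f_x\ne f_y$, then $\max(r_x,r_y)\ge|x-y|/3$. These terms contribute $O(1/h)$.
* If $|y|\le d/2$, the gap of $I^0$ and (6) make the contribution $o(1)$.
* If $y$ is within $h$ of $R^+$, the contribution is $o(1)$ in sector $N_0$, because $I^+$ is gapped at $\mu-6\sigma$.
* All other $y$ have $r_y>h$ and contribute $O(he^{-ch})$.

The constants in the $O$ terms do not depend on $R^0$. Fix $h$ large, and then $d$ large. By (15), the terms of the third kind in sector $N$ must have absolute sum at least $1/(200m)$. There are at most $15h^2$ of them, so one has $|\operatorname{Cov}(n_x,n_y)|>c_*=1/(4000mh^2)$.

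A final uniform shift of the potential moves $\mu'$ to $\mu$. ∎

*End of the proof of Theorem 2(ii).* Apply Proposition 4 repeatedly, each time taking the previous chain as $R^0$. The conditions (11) are open in the potential. After $k$ steps we obtain chains $\Lambda_1\subset\dots\subset\Lambda_k$ and a non-empty open set of admissible potentials on $\Lambda_k$. On this set, each isolated $\Lambda_j$ satisfies (11) with sites $x_j,y_j\notin\Lambda_{j-1}$.

Consider any chain that contains this pattern. Apply Lemma 1(e) to $\Lambda_1,\Lambda_2,\dots$ in turn. The joint law of the $k$ pairs $(n_{x_j},n_{y_j})$ is then within $Ck\epsilon$ of the product of their laws in the isolated $\Lambda_j$.

The occupations have uniformly bounded exponential moments. So (11) provides values $i_j,i_j'$ for which the indicators of $n_{x_j}=i_j$ and $n_{y_j}=i_j'$ have covariance of modulus at least some $c'>0$. By Pinsker's inequality their mutual information is at least some $c''>0$. Neither constant depends on $j$, $k$ or $\epsilon$.

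Mutual information is additive for product laws and uniformly continuous on a fixed finite alphabet. For small $\epsilon$, the left and right strings of $k$ indicators therefore have mutual information at least $kc''-1$. Holevo's bound gives $S\ge kc''-1$ at the central cut.

The pattern has positive probability and $k$ is arbitrary. The law of large numbers, applied to disjoint blocks, completes the proof. ∎

### Weak hopping

Both insulating phases, as defined above, do occur. Fix $U$, $\Delta$ and $\mu$, and let $J$ be small.

If $[\mu-\Delta/2,\mu+\Delta/2]$ contains none of $0,U,2U,\dots$, single sites are uniformly gapped and have $J\chi<1/4$. The proof of Lemma 3 with $\ell=0$ then applies to every admissible potential, and the chain is a Mott insulator.

Suppose instead that one of these values lies in the interior of the interval. The clean energy density is within $CJ$ of its value at $J=0$, which has a kink there. It is therefore not affine on the interval, and the chain is compressible. The length $\ell_0$ in Lemma 2 is uniform for $J\le1$. The bound $X_I\le CJ/g_I$ and (8) give $p_{\ell_0}\to0$ as $J\to0$. The chain is therefore a Bose glass.

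## Conclusion

We have shown that the entanglement entropy distinguishes the Mott insulator, the Bose glass and the superfluid in the thermodynamic limit of the untruncated model. The result supports the main observation of [4] and makes it precise. The mean entropy is bounded in both insulators. What separates them is the tail of its distribution along the chain, and the tail is unbounded throughout the glass, even arbitrarily close to a Mott lobe. Theorem 1 also gives bounds on the entropy from one-body correlations for any individual sample and particle number.

Several questions remain open here. Parts (i) and (ii) of Theorem 2 concern fixed chemical potential. We have not shown that the three definitions exhaust the phase diagram, and they need not cover the transition lines. In the superfluid, (2) is taken as the defining property and is not derived from (1). Our methods do not give the conformal coefficient of $\ln L$ or the rate at which the maximum diverges in the glass. Nor do they address the double lobe reported in [4] at density two.

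## References

[1] M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, *Phys. Rev. B* **40** (1989) 546.

[2] T. Giamarchi and H. J. Schulz, *Europhys. Lett.* **3** (1987) 1287.

[3] X. Deng, R. Citro, E. Orignac, A. Minguzzi and L. Santos, *New J. Phys.* **15** (2013) 045023.

[4] A. M. Goldsborough and R. A. Römer, arXiv:1503.02973.

[5] M. Gerster, M. Rizzi, F. Tschirsich, P. Silvi, R. Fazio and S. Montangero, arXiv:1510.01074.

[6] D. Kim and T. Kuwahara, arXiv:2411.02157.

[7] H. Abdul-Rahman and G. Stolz, arXiv:1505.02117.

[8] L. Pastur and V. Slavin, arXiv:1703.08209.

[9] F. G. S. L. Brandão and M. Horodecki, *Nat. Phys.* **9** (2013) 721.

[10] P. Calabrese and J. Cardy, *J. Stat. Mech.* (2004) P06002.

[11] L. Heeney, M. Lis, K. Ryan and D. Ueltschi, arXiv:2612.37706.

[12] B. Simon and R. B. Griffiths, *Commun. Math. Phys.* **33** (1973) 145.

[13] M. Aizenman and S. Warzel, arXiv:2406.10194.

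[14] T.-H. Yang, M. Soleimanifar, T. Bergamaschi and J. Preskill, arXiv:2410.23152.

[15] N. F. Mott, *Philos. Mag.* **22** (1970) 7.

[16] G. Vitagliano, A. Riera and J. I. Latorre, *New J. Phys.* **12** (2010) 113049.

[17] L. Pollet, N. V. Prokof'ev, B. V. Svistunov and M. Troyer, *Phys. Rev. Lett.* **103** (2009) 140402.

[18] C. M. Newman, *Z. Wahrscheinlichkeitstheorie verw. Geb.* **33** (1975) 75.

[19] A. S. Holevo, *Probl. Inf. Transm.* **9** (1973) 177.

[20] F. Wegner, *Z. Phys. B* **44** (1981) 9.

[21] H. von Dreifus and A. Klein, *Commun. Math. Phys.* **124** (1989) 285.
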